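# Weierstrass weights on Fermat curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [4] Hasse computed the Weierstrass weight of the $3n$ points where the Fermat curve $F_n\colon x^n+y^n=z^n$ meets the coordinate lines. Leopoldt noticed that for $n\ge5$ there are $3n^2$ more Weierstrass points, each fixed by an involution; see [8]. Two questions arise: *What is the weight $w_n$ of Leopoldt's points? For which $n$ are there Weierstrass points besides those of Hasse and Leopoldt?* Towse [11] proved that $w_n\ge(n-1)(n-3)/8$ for odd $n$ and $w_n\ge(n-2)(n-4)/8$ for even $n$. These are the expected values, and they have been confirmed by computation for $n\le10$ [11], [12]. Watanabe showed that $F_6$ has further Weierstrass points; see the account in [5, §1]. To our knowledge, each question had been answered for only finitely many $n$.

We answer the second question completely: there are further Weierstrass points for every $n\ge6$ (Theorem 9). We answer the first whenever $n$ or $n-1$ is prime, by showing that Towse's bound is exact and giving the gap sequence (Theorem 5). We do not prove exactness for the remaining $n$. However, for all odd $n$ we show that $w_n<\frac58n^3$, and that $w_n=O(n^2\log^2n)$ on average (Theorem 6). A bound valid for all points of smooth plane curves, such as that of [6], cannot be of order less than $n^4$.

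## 2. Limits on a $p$-adic disc

**Set-up:** Let $p$ be an odd prime and $K$ a finite extension of $\mathbf Q_p$, with ring of integers $\mathcal O$ and residue field $k$. Let $V\subset K\otimes_{\mathcal O}\mathcal O[[t]]$ be a subspace of finite dimension $g$. The *orders* of a space of power series are the orders of vanishing of its non-zero elements, listed increasingly.

The module $V\cap\mathcal O[[t]]$ spans $V$, and it embeds in $\mathcal O[t]/(t^N)$ for large $N$. So it is free of rank $g$. Since it is saturated in $\mathcal O[[t]]$, its image $\overline V$ in $k[[t]]$ has dimension $g$.

**Definition:** We call $\overline V$ the *limit* of $V$.

This is a local form of the limit linear system attached to one component of a special fibre, as in [2] and, for arbitrary nodal fibres, [3]. Reduction modulo $p$ was used to bound orders on modular curves by Atkin and Ogg [7].

**Proposition 1.** *The $i$-th order of $V$ is at most the $i$-th order of $\overline V$, for every $i$.*

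**Proof.** For each $e$, the subspace of $V$ of series divisible by $t^e$ has a limit of the same dimension. That limit consists of elements of $\overline V$ divisible by $t^e$. ∎

The next statement is the usual version in characteristic $p$ of a lemma of Hajós.

**Lemma 2.** *A polynomial in $k[S]$ of degree less than $p$, with at most $m$ terms, and divisible by $(S-1)^m$, is zero.*

**Proof.** Apply $(S\,d/dS)^j$ for $0\le j<m$ and evaluate at $S=1$. We get a Vandermonde system for the coefficients. It is non-singular because the exponents are distinct modulo $p$. ∎

**Proposition 3.** *In $k[T]$ put $S:=1+T$ and $R:=S^2-1$. Let $\alpha\ge0$ and $\beta\ge-1$ be integers. Each of the following families, where $0\le a\le\alpha$ and $0\le b\le\beta$, spans a space with orders $0,1,\dots,\alpha+\beta+1$ at $T=0$:*

1. *the $S^a$ and the $TS^{c+1+b}$, if $\alpha\le c$ and $c+1+\beta<p$;*
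2. *the $R^a$ and the $TR^b$, if $2\alpha<p$ and $2\beta+1<p$.*

**Proof.** Let $f$ be a linear combination of the family that is divisible by $T^{\alpha+\beta+2}$. We must show that all of its coefficients vanish.

In (1), write $f=A+TS^{c+1}B$, where $A,B\in k[S]$ have degrees at most $\alpha,\beta$. Since $T$ divides $f$, we have $A=TA_1$ with $\deg A_1<\alpha$. Then $f/T=A_1+S^{c+1}B$ has at most $\alpha+\beta+1$ terms, so it is zero by Lemma 2. The two summands involve different powers of $S$. Hence $A=B=0$.

In (2), write $f=A+TB$, where $A$ and $B$ are polynomials in $S^2$ of degrees at most $\alpha$ and $\beta$. If $\alpha\ge\beta$, then
$$f=(A-B)+SB$$
has at most $\alpha+\beta+2$ terms. If $\alpha<\beta$, write $A=RA_1$, which is possible because $T$ divides $f$. Then
$$f/T=(B+A_1)+SA_1$$
has at most $\alpha+\beta+1$ terms. In either case Lemma 2 gives $f=0$. Separating even and odd powers of $S$, we get $A=B=0$. ∎

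## 3. The Leopoldt points

**Set-up:** From now on $n\ge5$, and $F_n$ is taken over an algebraically closed field of characteristic 0. Put
$$D:=n-3,\qquad g:=\frac{(n-1)(n-2)}2,\qquad h:=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad\gamma:=\frac{g-h}2 .$$
The curve has genus $g$, and its canonical system is cut out by the forms of degree $D$. If this system has orders $e_0<\dots<e_{g-1}$ at a point, then the gaps there are the $e_i+1$. The weight is $\sum(e_i-i)$, which is also the order of vanishing of the Wronskian.

**Definition:** A point of $F_n$ is *trivial* if $xyz=0$. It is a *Leopoldt point* if two of $x^n,\ y^n,\ -z^n$ are equal.

The Leopoldt points form one orbit of the automorphism group, so it is enough to study $P:=(1:1:2^{1/n})$. Use the affine coordinates $u,v$ given by $(x:y:z)=(1+u:1-u:2^{1/n}v)$. Then $u$ is a local parameter at $P$, and
$$v^n=\frac{(1+u)^n+(1-u)^n}2,\qquad v\in1+u^2\mathbf Q[[u^2]].$$
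The canonical orders at $P$ are the orders of the space $V\subset\mathbf Q[[u]]$ of polynomials in $u,v$ of degree at most $D$. They are unchanged by extending scalars or rescaling $u$.

**Proposition 4** (Towse [11]). *The orders at $P$ are termwise at least*
$$0,1,2,\dots,2\gamma-1,\ 2\gamma,\ 2\gamma+2,\ \dots,\ 2\gamma+2h-2.\tag{4.1}$$
*In particular, $w_n\ge\binom h2$.*

**Proof.** The basis element $u^bv^a$ of $V$ is an even or an odd series according to the parity of $b$. Since $\sum_{b=0}^D(-1)^b(D+1-b)=h$, there are $\gamma+h$ even orders and $\gamma$ odd ones. The smallest possible choice is (4.1), whose weight is $0+1+\dots+(h-1)$. ∎

**Theorem 5.** *If $n$ or $n-1$ is prime, then the orders at a Leopoldt point are exactly (4.1). Thus the gaps are*
$$1,2,\dots,2\gamma,\ 2\gamma+1,\ 2\gamma+3,\ \dots,\ 2\gamma+2h-1,$$
*and:*

1. *if $n$ is prime, then $w_n=(n-1)(n-3)/8$;*
2. *if $n-1$ is prime, then $w_n=(n-2)(n-4)/8$.*

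**Proof.** Let $p$ be the prime in question, so that $p=2h+1$. Put $m:=h$ if $n=p$, and $m:=h+1$ if $n=p+1$. Then $\gamma+h=hm$ and $\gamma=h(m-1)$. Hence (4.1) consists of the numbers
$$c+2hi,\qquad 0\le c<2h,\qquad 0\le i<\begin{cases}m&\text{if $c$ is even,}\\ m-1&\text{if $c$ is odd.}\end{cases}\tag{5.1}$$
We will substitute $u=\pi t$ for a suitable $\pi$, and work over $K:=\mathbf Q_p(\pi)$. By Propositions 1 and 4, it suffices to show that $v\in\mathcal O[[t]]$ and that the $g$ numbers (5.1) are orders of $\overline V$. Put $T:=t^{2h}$, and let $S$ and $R$ be as in Proposition 3.

*Suppose first that $n=p+1$.* Choose $\pi$ with $\pi^{p-1}=p/2$. We have $\binom n2=(p+1)\pi^{p-1}$, and $p$ divides $\binom n{2j}$ for $2\le j\le h$. So
$$v^n\equiv1+\pi^{p+1}(t^2+t^{p+1})\pmod{\pi^{p+2}}.$$
Since $n\equiv1\pmod p$, the binomial series shows that $(v-1)/\pi^{p+1}$ lies in $\mathcal O[[t]]$ and reduces to $t^2S$. Therefore
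$$t^{b+2a}S^a\in\overline V\qquad\text{if }a,b\ge0\text{ and }a+b\le D=2h-1.$$

Fix $c$ with $0\le c<2h$, and put $\alpha:=\lfloor c/2\rfloor$. Taking $b=c-2a$, and then $b=c+2h-2a$, we see that $\overline V$ contains
$$t^cS^a\quad(0\le a\le\alpha)\qquad\text{and}\qquad t^cTS^a\quad(c+1\le a\le h+\alpha).$$
Item 1 of Proposition 3 applies with $\beta:=h+\alpha-c-1\ge-1$, because $h+\alpha<p$. The number $\alpha+\beta+2$ is $h+1$ for even $c$ and $h$ for odd $c$. So we obtain all the orders (5.1).

*Suppose now that $n=p$.* Choose $\pi$ with $\pi^{p-1}=p$, and put
$$\theta:=\frac{(1+u)^p-(1-u)^p}{(1+u)^p+(1-u)^p}.$$
Then $\theta/\pi^p$ lies in $t\,\mathcal O[[t]]$ and reduces to $t+t^p=tS$. Moreover $1-\theta^2=(1-u^2)^p/v^{2p}$, whence
$$\frac{1-u^2}{v^2}=1-\frac{\theta^2}p+\sum_{j\ge2}\binom{1/p}{j}(-\theta^2)^j.$$
The $\pi$-adic valuation of $j!$ is at most $j-1$, so that of $\binom{1/p}j$ is at least $1-pj$. Thus the $j$-th term is divisible by $\pi^{pj+1}$, and
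$$\frac{1-u^2}{v^2}=1-\pi^{p+1}q,\tag{5.2}$$
where $q\in\mathcal O[[t]]$ reduces to $t^2S^2$. Taking square roots in (5.2), we find that $v\in\mathcal O[[t]]$ and $v\equiv1-\pi^2t^2/2\pmod{\pi^4}$.

Consider the three polynomials
$$\frac u\pi,\qquad\frac{2(1-v)}{\pi^2},\qquad\frac{v^2+u^2-1}{\pi^{p+1}}-\frac{u^2}{\pi^2}.$$
They have degrees $1,1,2$ in $u,v$. They lie in $\mathcal O[[t]]$, and they reduce to $t$, $t^2$ and $t^2R$. Forming their products of degree at most $D=2h-2$, we get
$$t^eR^a\in\overline V\qquad\text{if }0\le2a\le e\le2D-2a.\tag{5.3}$$

Fix $c$ with $0\le c<2h$. If $c\le2h-2$, put
$$\alpha:=\lfloor c/2\rfloor,\qquad\beta:=h-2-\lceil c/2\rceil.$$
If $c=2h-1$, put $\alpha:=h-2$ and $\beta:=-1$. By (5.3) with $e=c$ and $e=c+2h$, the space $\overline V$ contains
$$t^cR^a\quad(0\le a\le\alpha)\qquad\text{and}\qquad t^cTR^b\quad(0\le b\le\beta).$$
Item 2 of Proposition 3 applies. The number $\alpha+\beta+2$ is $h$ for even $c$ and $h-1$ for odd $c$. So we again obtain all the orders (5.1). ∎

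For other odd degrees we use the prime 2, at which the Leopoldt points specialize to trivial points. The determinant of binomial coefficients that appears below is the familiar leading coefficient of a Wronskian; compare [9] and [10].

**Theorem 6.** *The following bounds hold:*

1. *if $n$ is odd, then $w_n\le\frac58(n-1)(n-2)^2$;*
2. *the sum of the $w_n$ over the odd $n\in[X,2X]$ is $O(X^3\log^2X)$.*

**Proof.** Let $n$ be odd. In the chart $z=1$ we have $y=(1-x^n)^{1/n}\in\mathbf Z_2[[x^n]]$. The set
$$E:=\{i+nj:\ i,j\ge0,\ i+j\le D\}\subset[0,2g-2]$$
has $g$ elements. The canonical system has the basis
$$f_{i+nj}:=x^i\big(n(1-y)\big)^j\in x^{i+nj}\big(1+x^n\mathbf Z_2[[x^n]]\big).$$
For $e\in E$ and $0\le r<g$, the series $x^{r-e}f_e^{(r)}/r!$ lies in $\mathbf Z_2[[x^n]]$ and has constant term $\binom er$. So the determinant of these series is $H(x^n)$, where $H\in\mathbf Z_2[[\lambda]]$ and
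$$H(0)=\prod_{e<e'}(e'-e)\Big/\prod_{0\le r<r'<g}(r'-r)\ne0 .$$

All these series converge on the 2-adic disc $|x|<1$. The points of the disc with $x^n=2$ have $y^n=-z^n$, so they are Leopoldt points. Thus $H$ has a zero of order $w_n$ at $\lambda=2$. An element of $\mathbf Z_2[[\lambda]]$ vanishing at 2 is divisible by $\lambda-2$ in that ring. Hence $2^{w_n}$ divides $H(0)$, that is,
$$w_n\le\sum_{M=2,4,8,\dots}\delta_M.\tag{6.1}$$
Here $\delta_M$ is the number of unordered pairs in $E$ congruent modulo $M$, minus the same number for $\{0,\dots,g-1\}$. Note that $\delta_M=0$ for $M>2g-2$.

Let $N_c$ be the number of elements of $E$ in the class $c$ modulo $M$. Any set of $g$ integers contains at least $(g^2/M-g)/2$ congruent pairs. Therefore
$$\delta_M\le\frac12\sum_c\Big(N_c-\frac gM\Big)^2.\tag{6.2}$$

The set $E$ is a disjoint union of $n-2$ intervals. Each contributes to $(N_c-g/M)_c$ a vector of Euclidean length at most $\sqrt M/2$. So $\delta_M\le M(n-2)^2/8$. On the other hand, $N_c\le1+(2g-2)/M$, and so $\delta_M\le g^2/M$.

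Let $M_0=s(n-1)$ be the power of 2 with $1/2<s\le1$. Using the first bound for $M\le M_0$ and the second for $M>M_0$, we get from (6.1) that
$$w_n\le\frac{M_0(n-2)^2}4+\frac{g^2}{M_0}=\frac{s+s^{-1}}4\,(n-1)(n-2)^2 .$$
This proves (1).

For (2), let $n\in[X,2X]$. Only the $M<4X^2$ matter. Let $\mu=\mu(n,M)$ be the length of a shortest non-zero vector of the lattice
$$\{(a,b)\in\mathbf Z^2:\ a+nb\equiv0\bmod M\}.$$
The lattice has index $M$, so $\mu\le2\sqrt M<4X$. The number $N_c$ counts the points of one of its cosets in a triangle of area $D^2/2$. In the coordinates given by a reduced basis of the lattice, this triangle has perimeter $O(X/\mu)$. Hence $N_c=D^2/(2M)+O(X/\mu)$. Since $g/M$ is the mean of the $N_c$, (6.2) gives
$$\delta_M=O(X^2M/\mu^2).\tag{6.3}$$

We claim that for $r\ge1$ there are $O(Xr^2/M)$ integers $n\in[X,2X]$ with $\mu\le r$. This is clear if $r\ge\sqrt M/4$. Otherwise $r<M$ and $r<X/2$. Then a non-zero lattice vector of length at most $r$ gives, after a change of sign, an equation
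$$a+nb=jM,\qquad|a|\le r,\quad1\le b\le r,\quad1\le j\le3Xb/M.$$
Each pair $(b,j)$ allows at most $3r/b$ values of $n$. So there are at most $9Xr^2/M$ values in all, as claimed.

Splitting the range of $\mu$ dyadically, we deduce that $\sum_nM/\mu^2=O(X\log X)$ for each $M$. There are $O(\log X)$ values of $M$. Thus (2) follows from (6.1) and (6.3). ∎

## 4. The other Weierstrass points

**Set-up:** We work over $\mathbf C$. The function $\xi:=(x^n-y^n)/z^n$ makes $F_n$ a Galois cover of the line, of degree $n^2$ and branched only over $1,-1,\infty$. The trivial points are those over $1,-1,\infty$, and the Leopoldt points are those over $0,3,-3$. Put
$$\varepsilon:=\frac1n,\qquad\kappa:=1-\varepsilon,\qquad\sigma:=\binom{n-1}3=\frac{gD}3,\qquad N:=\binom g2=\frac{3n\sigma}4 .$$
For $0\le m\le D$ put $\tau_m:=D-\kappa m$. For $0\le m<D$ put
$$\rho_m:=\frac{\prod_{l=0}^D(\tau_m-l\varepsilon)(\tau_m+1-l\varepsilon)}{\prod_{l=0}^D\big(\kappa(l-m)-1\big)\ \prod_{0\le l\le D,\ l\ne m}\kappa(l-m)} .$$

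**Definition:** The *Weierstrass polynomial* $\Omega$ is the monic polynomial that does not vanish at $\pm1$ and whose multiplicity at each $\xi\ne\pm1$ is the weight of a point over $\xi$.

**Proposition 7.** *The degree of $\Omega$ is $d:=3\binom{n-1}4$. The sum of the squares of its roots, counted with multiplicity, is*
$$s_2=\frac{2d}3-\frac\sigma6(1+2\varepsilon+4\varepsilon^2)+\frac{\varepsilon(1-2\varepsilon)}6\sum_{m=0}^{D-1}\rho_m.\tag{7.1}$$

**Proof.** Put $\xi=\coth\varphi$. Away from the trivial points, $\varphi$ is a local coordinate. Up to constant factors, the homogeneous coordinates are $e^{\varepsilon\varphi}$, $e^{-\varepsilon\varphi}$ and $(\sinh\varphi)^\varepsilon$. So the canonical system is spanned by the functions
$$f_{km}:=e^{k\varepsilon\varphi}(\sinh\varphi)^{m\varepsilon},\qquad k=D-m-2i,\quad i,m\ge0,\quad i+m\le D.$$
We will expand their Wronskian $W$ at $\varphi=0$ in two ways. The letter $C$ stands for various non-zero constants.

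We have $(n\,d/d\varphi)^rf_{km}=G_{r,km}(\xi)f_{km}$, where
$$G_{0,km}=1,\qquad G_{r+1,km}=(k+m\xi)G_{r,km}+n(1-\xi^2)G_{r,km}'.\tag{7.2}$$
The indices $k$ add up to 0 and the indices $m$ to $\sigma$. Hence $W=C(\sinh\varphi)^{\varepsilon\sigma}G(\xi)$, with $G:=\det(G_{r,km})\in\mathbf Z[\xi]$. The symmetry $k\mapsto-k$ shows that $G$ is even or odd.

Let $\varphi\to+\infty$, and put $\lambda:=e^{-2\varphi}$. Our space is spanned by the $e^{D\varepsilon\varphi}\lambda^{i\varepsilon}(1-\lambda)^{m\varepsilon}$. So it has a basis with the distinct leading terms $e^{D\varepsilon\varphi}\lambda^{i\varepsilon+j}$, where $i+j\le D$. Thus $W\sim Ce^{\varepsilon\sigma\varphi}\lambda^\sigma$. Since $\xi-1\sim2\lambda$, the polynomial $G$ has a zero of order $\sigma$ at $1$, and hence also at $-1$. As $\xi^2-1=(\sinh\varphi)^{-2}$, we obtain
$$W=C(\sinh\varphi)^{(\varepsilon-2)\sigma}\,\Omega(\coth\varphi).$$
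Since $\Omega$ is even or odd, near $\varphi=0$ this reads
$$W=C\varphi^{(\varepsilon-2)\sigma-\deg\Omega}\Big(1+\Big(\frac{(\varepsilon-2)\sigma}6+\frac{\deg\Omega}3-\frac{s_2}2\Big)\varphi^2+\cdots\Big).\tag{7.3}$$

For the second expansion, fix $m$ and put $r:=D-m+1$. The $r$ exponentials $e^{k\varepsilon\varphi}$ span the kernel of
$$\prod_k(\partial-k\varepsilon)=\partial^r-\frac{\varepsilon^2(r-1)r(r+1)}6\,\partial^{r-2}+\cdots,\qquad\partial:=d/d\varphi .$$
For $0\le j<r$, this kernel has a unique element of the form $\varphi^j+O(\varphi^r)$. By uniqueness it has the parity of $j$, so it is $\varphi^j(1+a_j\varphi^2+\cdots)$. The differential equation gives
$$a_{r-1}=\frac{\varepsilon^2(r-1)}6,\qquad a_{r-2}=\frac{\varepsilon^2(r+1)}6,$$
the latter when $r\ge2$. Multiplying by $(\sinh\varphi)^{m\varepsilon}$ and letting $m$ vary, we get a basis of our space of the form
$$\varphi^\nu(1+b_\nu\varphi^2+\cdots),\qquad\nu=j+m\varepsilon,\quad j+m\le D,$$
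with $b_\nu=a_j+m\varepsilon/6$. The exponents $\nu$ are distinct, and their sum is $(1+\varepsilon)\sigma$. In terms of the linear function $L(\zeta):=\varepsilon\big((1+\varepsilon)D-\zeta\big)/6$, we have
$$b_{\tau_m}=L(\tau_m),\qquad b_{\tau_m-1}=L(\tau_m-1)-\frac{\varepsilon(1-2\varepsilon)}6,\tag{7.4}$$
the first for $m\le D$ and the second for $m<D$.

The Wronskian of the powers $\varphi^\nu$ is $\varphi^{\sum\nu-N}$ times the Vandermonde determinant of the exponents. Replacing one exponent $\nu$ by $\nu+2$ multiplies that determinant by $\frac12\operatorname{Res}_\nu\Phi$, where
$$\Phi(\zeta):=\prod_\nu\frac{\zeta+2-\nu}{\zeta-\nu}=\prod_{l=0}^D\frac{(\zeta+1-l\varepsilon)(\zeta+2-l\varepsilon)}{(\zeta-\tau_l)(\zeta+1-\tau_l)} .$$
By multilinearity,
$$W=C\varphi^{(1+\varepsilon)\sigma-N}(1+c\,\varphi^2+\cdots),\qquad c:=\frac12\sum_\nu b_\nu\operatorname{Res}_\nu\Phi.\tag{7.5}$$

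The only poles of $\Phi$ are among the exponents appearing in (7.4), and the residue at $\tau_m-1$ is $\rho_m$. Expanding $\Phi$ at infinity gives
$$\sum_\nu\operatorname{Res}_\nu\Phi=2g,\qquad\sum_\nu\nu\operatorname{Res}_\nu\Phi=2(1+\varepsilon)\sigma+4N.$$
Using these identities and (7.4), we find
$$c=\frac\sigma6\Big(2\varepsilon+2\varepsilon^2-\frac32\Big)-\frac{\varepsilon(1-2\varepsilon)}{12}\sum_{m=0}^{D-1}\rho_m .$$

Comparing the leading exponents in (7.3) and (7.5), we get $\deg\Omega=N-3\sigma=d$. Comparing the coefficients of $\varphi^2$, we get (7.1). ∎

**Corollary 8.** *The Weierstrass points that are neither trivial nor Leopoldt have total weight $3n^2\big(\binom{n-1}4-w_n\big)$. For odd $n$, this is a proportion $1-O(1/n)$ of the weight of all Weierstrass points.*

**Proof.** The total in question is $n^2(d-3w_n)$. The second statement follows from Theorem 6, since $g^3-g=n^6/8+O(n^5)$. ∎

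**Theorem 9.** *For every $n\ge6$, the curve $F_n$ has a Weierstrass point that is neither trivial nor Leopoldt.*

**Proof.** If not, then $\Omega=\big(\xi(\xi^2-9)\big)^{d/3}$, and so $s_2=6d$. We will show that $s_2>6d$.

Let $0\le m<D$. The numerator of $\rho_m$ is positive, because $\tau_m\ge1>D\varepsilon$. Since $1/2<\kappa<1$, the first product in its denominator has exactly $m+2$ negative factors. The second has exactly $m$. So $\rho_m>0$, and we may discard all the terms with $m>0$ from the sum in (7.1).

To estimate $\rho_0$, use the inequalities
$$D-l\varepsilon\ge\kappa D,\qquad D+1-l\varepsilon\ge\kappa(D+1)\qquad(1\le l\le D),$$
and $\kappa l-1\le\kappa(l-1)$ for $l\ge2$. They give
$$\varepsilon\rho_0\ge\kappa A_D,\qquad A_D:=\frac{\big(D(D+1)\big)^{D+1}}{D!\,(D-1)!}.$$
As $n\ge6$, we have $\kappa(1-2\varepsilon)/6\ge5/54$ and $1+2\varepsilon+4\varepsilon^2\le2$. Hence (7.1) yields
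$$s_2-6d\ge\frac5{54}A_D-B_D,\qquad B_D:=16\binom{D+2}4+\frac13\binom{D+2}3.\tag{9.1}$$

For $D=3$ the right-hand side of the inequality in (9.1) is $160-250/3>0$. For $D\ge3$ we have
$$\frac{A_{D+1}}{A_D}=\Big(1+\frac2D\Big)^{D+2}>3\ge\frac{D+3}{D-1}\ge\frac{B_{D+1}}{B_D}.$$
So $s_2>6d$ for all $D\ge3$. ∎

## 5. Cases

**Case 10.** (The quintic) For $n=5$ we have $d=3$ and $w_5=1$. Thus $\Omega=\xi(\xi^2-9)$, and we recover the known fact that every Weierstrass point is trivial or Leopoldt. So the range in Theorem 9 is sharp. This case also provides a check on (7.1). Here $\sigma=4$, $\rho_0=819$ and $\rho_1=33$, and the formula gives
$$s_2=2-\frac{26}{25}+\frac{852}{50}=18=3^2+(-3)^2 .$$

**Case 11.** (The septic) Let $n=7$, so that $g=15$. The limit in the proof of Theorem 5 is spanned by
$$1,t,\dots,t^8,\qquad t^2R,\dots,t^6R,\qquad t^4R^2,$$
where $R=2t^6+t^{12}$. The only repeated order is 8, and $t^2R-2t^8=t^{14}$. So the orders are $0,1,\dots,12,14,16$, and $w_7=3$, in agreement with [11].

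**Case 12.** (Prime degree) Let $n=p\ge5$ be prime. By Theorem 5 and Corollary 8, the Weierstrass points that are neither trivial nor Leopoldt have total weight
$$\frac{p^2(p-1)^2(p-3)(p-5)}8 .$$
We can also bound from below the number of distinct points. By (7.2) we have $G_{r,km}\equiv(k+m\xi)^r\pmod p$. So, modulo $p$, the polynomial $G$ is the Vandermonde determinant of the $g$ polynomials $k+m\xi$. These are distinct in $\mathbf F_p[\xi]$, whence $G\not\equiv0$. Since $g>p$, two of them agree at any given $a\in\mathbf F_p$. Therefore $G$ has a root in $\overline{\mathbf Z}_p$ reducing to $a$, and for $a\ne\pm1$ this is a root of $\Omega$. It follows that $F_p$ has at least $(p-2)p^2$ distinct non-trivial Weierstrass points.
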